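\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\gl{\mathfrak{gl}}
\def\gsl{\mathfrak{sl}}
\def\gs{\mathfrak{s}}
\def\gn{\mathfrak{n}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\VV{\mathbb{V}}
\def\ep{\varepsilon}
\def\st{\mathrm{st}}
\def\Com{\mathrm{Com}}

\begin{document}
\pagestyle{plain}

\title{Universal two-parameter $\cW$-algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

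\begin{abstract}
Let $\lambda$ be a partition with $M$ parts, and let $\lambda+n$ be obtained by adding $n$ to each part. Creutzig, Kovalchuk and Linshaw conjectured that the type $A$ $\cW$-algebras of the partitions $\lambda+n$ are all quotients of one two-parameter vertex algebra, which is a conformal extension of a Heisenberg algebra and $M$ commuting copies of $\cW_\infty$. We prove this for every $\lambda$. The universal algebra is the commutant of affine $\gl_N$ in the $\cW$-algebra of $\lambda\cup 1^N$, with $N$ regarded as a variable. We find its generators by classical invariant theory in the large level limit, and we show that adding a column to $\lambda$ amounts to translating $N$. It follows that the Grassmannian cosets are truncations of the matrix-extended $\cW_{1+\infty}$ algebra, as proposed by Creutzig--Hikida and Eberhardt--Proch\'azka.
\end{abstract}

\keywords{invariant theory; vertex algebra; deformation; coset construction; $\cW$-algebra}
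\maketitle

\section{Introduction}

For a partition $\lambda$ of $d$, let $\cW^\psi(\lambda)$ be the universal $\cW$-algebra of $\gl_d$ at level $\psi-d$ attached to a nilpotent element of Jordan type $\lambda$ \cite{KRW}. It is the tensor product of the corresponding $\cW$-algebra of $\gsl_d$ with a rank one Heisenberg algebra $\cH$. The principal $\cW$-algebras of all the $\gsl_d$ are quotients of a single two-parameter vertex algebra $\cW_\infty$ of type $\cW(2,3,\dots)$. This was predicted in physics \cite{GG} and proved by Linshaw \cite{L}. Creutzig and Linshaw showed that the affine cosets of hook-type $\cW$-algebras are also quotients of $\cW_\infty$, and derived their triality theorem from this fact \cite{CL2}. For the rectangular partitions $(n^M)$, the role of $\cH\otimes\cW_\infty$ is played by the matrix-extended $\cW_{1+\infty}$ algebra, which was proposed by Eberhardt and Proch\'azka \cite{EP} and constructed by Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ}.

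Now let $\lambda=(\lambda_1\geq\dots\geq\lambda_M\geq1)$ be arbitrary, and put $\lambda+n=(\lambda_1+n,\dots,\lambda_M+n)$. Creutzig, Kovalchuk and Linshaw \cite{CKL} conjectured that there is a two-parameter vertex algebra, depending only on the differences $\lambda_a-\lambda_b$, which has the $\cW$-algebras of all the partitions $\lambda+n$ as one-parameter quotients. It should be a conformal extension of a Heisenberg algebra tensored with $M$ copies of $\cW_\infty$. We follow the formulation in the introduction of \cite{CKLSS}. As far as we know, in type $A$ such an algebra had been constructed only for rectangular shapes. A second conjecture \cite{CH}\cite{EP} concerns the Grassmannian cosets $\Com(V^k(\gl_m),V^k(\gsl_{M+m}))$, the proposed duals of matrix-valued higher spin gravity. It says that they belong to the same two-parameter family as the rectangular $\cW$-algebras. The evidence for it includes operator products in low weight and Ueda's homomorphisms from affine Yangians \cite{U1}\cite{U2}.

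We prove both conjectures. Our method comes from \cite{CL1}, where a commutant of affine $\gl_N$ is regarded as a deformation of an algebra of $GL_N$-invariants, so that its generators and character can be read off from Weyl's fundamental theorems. We apply it to the commutant of affine $\gl_N$ in $\cW^\psi(\lambda\cup1^N)$. Weyl's theorems also allow $N$ to become a variable, and we obtain a vertex algebra $\cU_\lambda(\psi,N)$ over $\CC(\psi)[N]$. After a localization, it is freely generated by fields
\begin{equation}\label{type}
W^r_{ab},\qquad 1\leq a,b\leq M,\qquad r>\max(\lambda_b-\lambda_a,0),
\end{equation}
where $W^r_{ab}$ has weight $r$. At $N=0$ it has $\cW^\psi(\lambda)$ as a quotient.

The main step is the isomorphism
\begin{equation}\label{shift}
\cU_\lambda(\psi,N)\ \cong\ \cU_{\lambda+1}(\psi,N+\psi-M)
\end{equation}
of Theorem \ref{thm:shift}. It shows that $\cW^\psi(\lambda+n)$ is a quotient of $\cU_\lambda$ along the line $N=-n(\psi-M)$. More generally, the $\gl_m$ coset of $\cW^\psi((\lambda+n)\cup1^m)$ is a quotient along $N=m-n(\psi-M)$; see Theorem \ref{thm:main}. The proof of \eqref{shift} passes through the commutant of $\gl_N$ in the tensor product of an affine vertex algebra and a $\beta\gamma$-system, which is an analogue of the family $\cB_{n,k}$ of \cite{CL1}.

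Next, we use \eqref{shift} to shorten the last row of $\lambda$ to a single box, which can then be absorbed into $1^N$. By induction this produces the $M$ commuting copies of $\cH\otimes\cW_\infty$, with explicit parameters (Theorem \ref{thm:ext}). Finally, the case $\lambda=(1^M)$ gives the statement on Grassmannian cosets (Corollary \ref{cor:rect}).

Several of our tools are borrowed. Interpolation in $N$ is due to Deligne \cite{D}, and was applied to vertex algebras in \cite{R}\cite{Z}. Proposition \ref{prop:LR} is a form of level-rank duality for cosets \cite{ABS}, and Proposition \ref{prop:D} uses the description of a coset by semi-infinite cohomology \cite{FGZ}. The construction as a whole is an affine counterpart of Olshanski's centralizer construction \cite{O} and of the presentation of finite $\cW$-algebras by shifted Yangians \cite{BK}. For $M=1$, the symmetry \eqref{shift} is visible in the truncation curves of \cite{CL2}.

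All our statements concern generic $\psi$. We do not treat types $B$, $C$, $D$, or the expected comparison of mode algebras with affine Yangians.

\section{Vertex algebras}

We write $v_{(n)}$ for the modes of $v$ and $\partial$ for the translation operator. Let $\cV=\bigoplus_{w\geq0}\cV[w]$ be a graded vertex algebra over a commutative $\CC$-algebra, with $\cV[0]$ spanned by the vacuum, and let $\cV_+$ be its positive part. A set of homogeneous elements strongly generates $\cV$ if and only if it spans $\cV_+/(\partial\cV_++{:}\cV_+\cV_+{:})$. In that case the ordered Wick monomials in these elements and their derivatives span $\cV$. If they form a basis, $\cV$ is \emph{freely generated}. We call $\omega\in\cV[2]$ a \emph{conformal vector} if $\omega_{(0)}=\partial$ and $\omega_{(1)}$ is the grading operator.

\begin{lemma}\label{lem:conf}
Two conformal vectors differ by $\partial J$, where $J\in\cV[1]$ and $J_{(0)}=0$ on $\cV$. In particular, their zero modes agree on every module.
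\end{lemma}

\begin{proof}
Let $\delta=\omega-\omega'$, so that $\delta_{(1)}=0$. Skew-symmetry gives $2\delta=\omega_{(1)}\delta=-\partial(\delta_{(2)}\omega)$. Hence $\delta=\partial J$, and $J_{(0)}=-\delta_{(1)}=0$.
\end{proof}

Let $\cM$ be a module over a vertex algebra $\cV$, with a compatible translation operator $\partial$. For $S\in\cM$, define the \emph{screening operator}
\begin{equation}\label{screen}
Q_S:\cV\to\cM,\qquad Q_S(v)=\sum_{n\geq0}\frac{(-\partial)^n}{n!}\big(v_{(n)}S\big).
\end{equation}
It equals $-S_{(0)}$ in the square-zero extension $\cV\oplus\cM$. Thus it is a derivation, and its kernel is a vertex subalgebra.

We label affine vertex algebras by the shifted level from now on. So $V^\psi(\gl_h)$ has generators $E_{xy}$ of weight one, with
$$E_{xy}(z)E_{uv}(w)\sim\frac{(\psi-h)\delta_{xv}\delta_{yu}+\delta_{xy}\delta_{uv}}{(z-w)^2}+\frac{\delta_{yu}E_{xv}(w)-\delta_{xv}E_{uy}(w)}{z-w}.$$
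Its Sugawara vector is $\frac1{2\psi}\sum{:}E_{xy}E_{yx}{:}$, and omitting one index gives a subalgebra $V^{\psi-1}(\gl_{h-1})$. Let $\VV_h$ and $\bar\VV_h$ be the Weyl modules induced from $\CC^h$ and its dual. Their top vectors satisfy $(E_{xy})_{(0)}\phi_u=\delta_{yu}\phi_x$ and $(E_{xy})_{(0)}\bar\phi_u=-\delta_{xu}\bar\phi_y$. We use the Sugawara translation operator, so that
\begin{equation}\label{KZ}
\psi\,\partial\phi_x=\sum_y(E_{xy})_{(-1)}\phi_y,\qquad \psi\,\partial\bar\phi_x=-\sum_y(E_{yx})_{(-1)}\bar\phi_y.
\end{equation}

Let $\cS(h,N)$ be the $\beta\gamma$-system with generators $\beta_{xi}$ of weight $1$ and $\gamma_{ix}$ of weight $0$, where $1\leq x\leq h$ and $1\leq i\leq N$, and with $\beta_{xi}(z)\gamma_{jy}(w)\sim\delta_{xy}\delta_{ij}(z-w)^{-1}$. Let $\eta$ be the generator of $\cH$, with $\eta(z)\eta(w)\sim(z-w)^{-2}$.

Fix a partition $\lambda$ with $M$ parts, and let $M=q_1\geq\dots\geq q_l$ be its column heights. Throughout the paper,
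$$\ep=\psi-M.$$
For an integer $N\geq0$, put
$$\cA_\lambda(N)=V^\psi(\gl_{M+N})\otimes V^\psi(\gl_{q_2})\otimes\dots\otimes V^\psi(\gl_{q_l}).$$
A superscript $(s)$ refers to the $s$th factor. The letters $a,b$ denote rows of $\lambda$, and $i,j$ denote the $N$ additional indices of the first factor, which we call \emph{gauge indices}. For $1\leq s<l$, let $Q_s$ be the screening operator of
$$S_s=\sum_{a\leq q_{s+1}}\phi^{(s)}_a\otimes\bar\phi^{(s+1)}_a.$$
The columns of $\lambda\cup1^N$ define an even good grading \cite{EK}, for which we need the following results.

\begin{thm}[Genra \cite{G}, Kac--Wakimoto \cite{KW}]\label{thm:G}
For generic $\psi$, the Miura map identifies $\cW^\psi(\lambda\cup1^N)$ with $\bigcap_s\ker Q_s\subset\cA_\lambda(N)$. This algebra is freely generated by a copy of the centralizer of the nilpotent element, where an element of degree $-d$ gives a field of weight $d+1$.
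\end{thm}

The fields $E_{ij}$ lie in this kernel and generate $V^\ep(\gl_N)$. We write
$$\cC^\psi_\lambda(N)=\Com\big(V^\ep(\gl_N),\cW^\psi(\lambda\cup1^N)\big),$$
and regard it as a one-parameter vertex algebra, that is, as a vertex algebra over $\FF=\CC(\psi)$. In particular, $\cC^\psi_\lambda(0)=\cW^\psi(\lambda)$.

\section{Invariants of $GL_N$ for variable $N$}\label{sec:stable}

Let $X(N)$ be a tensor product of the algebras and Weyl modules above, and possibly of the ghost system of $\gl_N$. Symmetrization identifies $X(N)$, as a $GL_N$-module, with a free supercommutative algebra tensored with the top spaces of the Weyl modules. Each generator carries at most one vector and one covector gauge index.

By Weyl's first fundamental theorem \cite{We}, the $GL_N$-invariants of weight $w$ are spanned by the monomials in which all gauge indices are contracted in pairs. We call these \emph{diagrams}. There are finitely many of them, since the index of each $\gamma$ must be contracted with a field of positive weight or a top vector. By the second fundamental theorem, for $N\gg w$ the only linear relations among them come from supercommutativity. Hence these spaces of invariants are identified with a single vector space, independent of $N$. The same holds for covariants, where some gauge indices are left free. Let $X^{\st}$ be the direct sum of these vector spaces over all $w$, tensored with the principal ideal domain
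$$R=\FF[N].$$

All operations that we use are computed on diagrams by the commutation relations. These operations are the products $u_{(n)}v$, the action of $\gl_N[t]$, the screening operators, the differential in Section \ref{sec:B}, and the homomorphisms \eqref{howe} and \eqref{wak}. The integer $N$ enters only through the levels and through closed loops $\sum_i\delta_{ii}=N$. Therefore their matrices have entries in $\CC[\psi^{\pm1},N]$, and the resulting formulas are valid for every $N\geq0$. If $X(N)$ is a vertex algebra, then $X^\st$ is a vertex algebra over $R$, and for each integer $m\geq0$ there is a surjective homomorphism $X^\st/(N-m)\to X(m)^{GL_m}$.

Fix a bound $w$ on the weights. By a \emph{general point} we mean a point $(\psi,N)$ with $N\gg w$ an integer, outside a suitable proper Zariski closed subset of the plane. In Section \ref{sec:B} we also take invariants of $GL_N\times GL_{N'}$, with $N'=N+\ep$. There we require both $N$ and $N'$ to be large integers. In either case the general points are Zariski dense. We will use two elementary facts.

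\begin{enumerate}
\item[(A)] The kernel of one of these matrices is a direct summand over $R$, and at a general point it specializes to the kernel of the specialized matrix. Two direct summands coincide if they do so at general points.
\item[(B)] Filter the source and target of a map by assigning degrees to the generators. If the map is filtered, and its associated graded map is injective with constant matrix, then the map is split injective over $R$.
\end{enumerate}

For (B), note that a constant injective matrix has a left inverse, and that the filtrations are finite in each weight.

\section{The algebra $\cU_\lambda$ and its large level limit}

Define
$$\cU_\lambda=\cU_\lambda(\psi,N)=\{v\in\cA_\lambda^\st\mid \gl_N[t]\,v=0,\ \ Q_sv=0\text{ for all }s\}.$$
This is a graded vertex algebra over $R$ with free weight spaces. Notation such as $\cU_\lambda(\psi,N+\ep)$ means base change along the indicated automorphism of $R$. There is also a $\mathbb Z^M$-grading by \emph{charge}. A row index $a$ contributes the $a$th basis vector when it is the first subscript of a generator, and its negative when it is the second. All homomorphisms between the algebras $\cU_\lambda$ below preserve weight and charge.

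Let $\cP_\lambda$ be the free commutative differential algebra on the generators \eqref{type}, where $W^r_{ab}$ has the charge of $E_{ab}$. Put $\hbar=1/\psi$, and use diagrams in the rescaled currents $e_{xy}=\hbar E_{xy}$. Their span over $\CC[\hbar,N]$ is closed under all products, and is commutative at $\hbar=0$. Let $T$ be the map whose components are the operators $(E_{ij})_{(n)}$ for $n\geq1$ and the operators $\psi Q_s$, so that $\cU_\lambda=\ker T$. By \eqref{KZ}, the matrix of $T$ has entries in $\CC[\hbar,N]$. Its value $T_0$ at $\hbar=0$ is computed by the Leibniz rule, which creates no closed loops. So $T_0$ does not depend on $N$.

\begin{lemma}\label{lem:classical}
The kernel of $T_0$ is isomorphic to $\cP_\lambda$. For each integer $m\geq0$, it maps onto the kernel of the corresponding operator on $GL_m$-invariants.
\end{lemma}

\begin{proof}
Fix an integer $N\geq0$. We use matrices indexed by the boxes $(x,s)$ of $\lambda\cup1^N$, divided into blocks according to the column $s$. At $\hbar=0$, the $e^{(s)}_{xy}$ are the entries of a block diagonal matrix $X(t)$ of formal power series. Let $\Lambda$ have entry $1$ in each position $((a,s+1),(a,s))$ and $0$ elsewhere, and put
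$$\nabla=\partial_t-\Lambda-X(t).$$
The operator products show that $\gl_N[t]$ acts by infinitesimal gauge transformations of $\nabla$.

Let $\Xi$ have entries $\phi^{(s)}_x\bar\phi^{(s+1)}_y$ in the block $(s,s+1)$. We have $\psi Q_s(e)=E_{(0)}S_s$ for each current $E$. Together with \eqref{KZ}, this shows that $\psi Q_s$ becomes the derivation
$$\delta X=[\Xi,\Lambda],\qquad\text{where}\quad \Xi'=[X,\Xi].$$
Equivalently, $\delta\nabla=[\Xi,\nabla]$. The components of this derivation correspond to the choices of $\Xi(0)$ in the block $(s,s+1)$.

Let $\cN$ be the group of block upper unitriangular matrices, with Lie algebra $\gn$. Choose a $GL_N$-stable complement $\gs$ to $[\Lambda,\gn]$ in the block upper triangular matrices, compatible with the grading and with the decomposition by pairs of rows. Since the grading is good, Drinfeld--Sokolov gauge fixing \cite{DS} gives a unique expression
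$$\nabla=g(\partial_t-\Lambda-Y)g^{-1},\qquad g\in\cN[[t]],\quad Y\in\gs[[t]].$$
Conversely, the right side has block diagonal $X$ exactly when $g'g^{-1}$ is minus the $\gn$-component of $g(\Lambda+Y)g^{-1}$. This differential equation has a unique solution for each $Y$ and each $g(0)$. Thus $X\mapsto(Y,g(0))$ is a polynomial change of coordinates. In these coordinates the derivation $\delta$ translates $g(0)$ on the left by $\Xi(0)$. The blocks $(s,s+1)$ generate $\gn$, so the joint kernel of the screening operators is $\CC[\gs[[t]]]$.

Write $\gs=\gl_N\oplus\gs'$. The gauge transformations in $GL_N[[t]]$ with constant term $1$ act simply transitively on the $\gl_N$-component of $Y$. Hence the kernel of $T_0$ for this value of $N$ is $\CC[\gs'[[t]]]^{GL_N}$.

For two rows of lengths $p$ and $p'$, there are $\max(\min(p,p'-d),0)$ matrix positions of block degree $d\geq0$. Subtracting the number in degree $d+1$, we see that $\gs$ has one coordinate of weight $r=d+1$ for each $r$ with $\max(p'-p,0)<r\leq p'$. So $\gs'$ has invariant coordinates $W^r_{ab}$ as in \eqref{type} with $r\leq\lambda_b$, covectors $Y_{ai}$ of weight $1$, and vectors $Y_{ib}$ of weight $\lambda_b$.

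By Weyl's theorems, the invariants are generated by the derivatives of these $W^r_{ab}$ and the pairings $\sum_i\partial^uY_{ai}\,\partial^vY_{ib}$, with no relations in a given weight once $N$ is large. As in \cite{CL1}, the pairings are related by an invertible linear change of variables to the elements
$$W^{\lambda_b+1+v}_{ab}=\sum_iY_{ai}\,\partial^vY_{ib},\qquad v\geq0,$$
and their derivatives. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:limit}
\begin{enumerate}
\item In each weight and charge, the rank of $\cU_\lambda$ is the dimension of $\cP_\lambda$.
\item For $z\in\CC$, the localization of $\cU_\lambda$ at $N=z$ is strongly generated by fields with the weights and charges of \eqref{type}.
\item For each integer $m\geq0$, the map $\cU_\lambda/(N-m)\to\cC^\psi_\lambda(m)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m\geq0$, and let $\psi$ be generic, in particular irrational. By Theorem \ref{thm:G}, $\cW^\psi(\lambda\cup1^m)$ has the same graded $GL_m$-character as $\CC[\gs[[t]]]$. At irrational level it is a direct sum of Weyl modules over $V^\ep(\gl_m)$. Dividing by the character of $V^\ep(\gl_m)$ and taking invariants, we find that $\cC^\psi_\lambda(m)$ has the character of $\CC[\gs'[[t]]]^{GL_m}$. For large $m$ this proves (1), by (A) and Lemma \ref{lem:classical}. It also shows that in each weight the generic rank of $T$ equals the rank of $T_0$.

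Let $\cO$ be the local ring of $\CC[\hbar,N]$ at $(0,z)$. In each weight, some minor of $T$ whose size is the generic rank is a unit of $\cO$. So the kernel of $T$ over $\cO$ is a direct summand, and its reduction is $\ker T_0=\cP_\lambda$. Lift the generators of $\cP_\lambda$ to this kernel. By Nakayama's lemma, the ordered monomials in the lifts and their derivatives span it. Since $\cO\subset R_{(N-z)}$, this proves (2).

Take $z=m$. By Lemma \ref{lem:classical}, the images of these monomials in $\cC^\psi_\lambda(m)$ have limits at $\hbar=0$ which span $\CC[\gs'[[t]]]^{GL_m}$. The equality of characters above now gives (3).
\end{proof}

\section{A family of $\beta\gamma$ commutants}\label{sec:B}

Let $A_{ij}$ be the generators of $V^\psi(\gl_N)$. The fields $A_{ij}+\sum_a{:}\gamma_{ia}\beta_{aj}{:}$ define a diagonal action of $V^\ep(\gl_N)$ on $V^\psi(\gl_N)\otimes\cS(M,N)$. Define
$$\cB(\psi,N)=\{v\in(V^\psi(\gl_N)\otimes\cS(M,N))^\st\mid\gl_N[t]\,v=0\}.$$
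We will identify this with the Grassmannian family $\cU_{(1^M)}$, whose definition involves no screening operators.

By Wick's theorem, the formulas
\begin{equation}\label{howe}
E_{xy}\mapsto-\sum_i{:}\beta_{xi}\gamma_{iy}{:}+\delta_{xy}\eta,\qquad E_{ij}\mapsto\sum_x{:}\gamma_{ix}\beta_{xj}{:}-\delta_{ij}\eta
\end{equation}
define commuting homomorphisms from $V^{h-N}(\gl_h)$ and $V^{N-h}(\gl_N)$ to $\cS(h,N)\otimes\cH$.

\begin{lemma}\label{lem:howe}
In weights $w<N$, the first map is an isomorphism onto the commutant of the second. In weights $w<h$, the second is an isomorphism onto the commutant of the first.
\end{lemma}

\begin{proof}
The two assertions have the same proof, and we give the first. Assign degree $2$ to the currents and degree $1$ to $\beta,\gamma,\eta$. The associated graded map is injective in weights $w<N$, by the second fundamental theorem. It remains to bound the dimension of the commutant.

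Write an element of the commutant as $v=\sum_rv_r$, with $v_r\in\cS(h,N)\otimes\cH[r]$. Suppose that $v\neq0$, and let $r$ be minimal with $v_r\neq0$. The positive modes of $\sum_iE_{ii}$ kill $v$, so the positive modes of $\eta$ kill $v_r$. This forces $r=0$, and hence $v\mapsto v_0$ is injective.

The element $v_0$ is invariant under $GL_N$ and $\gsl_N[t]$. Its symbol is therefore an invariant of $SL_N[[t]]$ on the arc space of $(\CC^N)^{h}\oplus(\CC^{N*})^{h}$, of degree at most $w$ in each of $\beta$ and $\gamma$. By a theorem of Linshaw and Song \cite{LS}, the ring of such arc space invariants is generated by the derivatives of the pairings $\sum_i\beta_{xi}\gamma_{iy}$ and of the $N\times N$ determinants. The determinants cannot occur, since $w<N$. So the commutant has dimension at most $\dim V^{h-N}(\gl_h)[w]$ in weight $w$.
\end{proof}

\begin{prop}\label{prop:LR}
$\cB(M-\psi,N)\cong\cU_{(1^M)}(\psi,N+\ep)$ as vertex algebras over $R$.
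\end{prop}

\begin{proof}
Put $N'=N+\ep$ and $h=M+N'$, so that $h-N=\psi$ and $N-N'=M-\psi$. Consider
$$Z=\cS(h,N)\otimes\cH=\cS(M,N)\otimes\cS(N',N)\otimes\cH.$$
Applying \eqref{howe} to the pairs $(h,N)$ and $(N',N)$ gives homomorphisms
\begin{equation}\label{two}
V^\psi(\gl_h)\ \longrightarrow\ Z\ \longleftarrow\ V^{M-\psi}(\gl_N)\otimes\cS(M,N).
\end{equation}
Pass to invariants of $GL_N\times GL_{N'}$. By (B), with the filtration used in Lemma \ref{lem:howe}, both maps become split injective over $R$. So both algebras in the statement are direct summands of $Z^\st$.

At a general point, consider the joint commutant of $\gl_N$ and $\gl_{N'}\subset\gl_h$ in $Z$, in weights at most $w$. If we take the commutant of $\gl_N$ first, Lemma \ref{lem:howe} identifies it with the commutant of $\gl_{N'}$ in $V^\psi(\gl_h)$. If we take the commutant of $\gl_{N'}$ first, the lemma identifies it with the commutant of the diagonal $\gl_N$ on the right of \eqref{two}. By (A), the two summands coincide.
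\end{proof}

\begin{prop}\label{prop:D}
$\cB(\psi,N)\cong\cB(M-\psi,N)$ as vertex algebras over $R$.
\end{prop}

\begin{proof}
The diagonal action of $\gl_N$ on
$$V^\psi(\gl_N)\otimes\cS(M,N)\otimes V^{M-\psi}(\gl_N)$$
has level $-2N\,\mathrm{tr}(xy)+2\,\mathrm{tr}(x)\,\mathrm{tr}(y)$, which is minus the Killing form. So its semi-infinite complex relative to $\gl_N$ is defined \cite{FGZ}. It consists of the $GL_N$-invariants in the tensor product of this algebra with the algebra generated by the ghosts $b_{ij}$ and $\partial c_{ij}$. It is a vertex superalgebra, and its differential $d$ is a derivation. Let $\cK$ be the corresponding complex over $R$.

Write $A'_{ij}$ for the generators of $V^{M-\psi}(\gl_N)$. The elements involving neither $A'$ nor $b$ form a subcomplex $\cK_1$. This is the Chevalley--Eilenberg complex of $(\gl_N[t],\gl_N)$ with coefficients in $V^\psi(\gl_N)\otimes\cS(M,N)$. Hence $H^0(\cK_1)=\cB(\psi,N)$.

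Give $A'$ degree $2$, give $b$ degree $1$, and give all other generators degree $0$. The only part of $d$ which raises the degree is the Koszul differential $b_{(-n)}\mapsto A'_{(-n)}$, which raises it by one. Indeed, a cubic ghost term which creates a $b$ must also remove one. So if we filter by degree minus ghost number, the associated graded differential is the Koszul differential. Its anticommutator with the derivation $A'_{(-n)}\mapsto b_{(-n)}$ counts the factors $A'$ and $b$, and is invertible on the associated graded of $\cK/\cK_1$. The filtration is finite in each weight, so $\cK/\cK_1$ is acyclic.

Thus inclusion induces a vertex algebra isomorphism $\cB(\psi,N)\to H^0(\cK)$. Exchanging $A$ and $A'$ gives an isomorphism $\cB(M-\psi,N)\to H^0(\cK)$.
\end{proof}

Let
$$\Theta:\cB(\psi,N)\longrightarrow\cU_{(1^M)}(\psi,N+\ep)$$
be the composite of these isomorphisms. We need its effect on screening operators. Let $\chi_i$ be the top vectors of the $V^\psi(\gl_N)$-module $\VV_N$, and put
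$$\sigma_a=\sum_i\chi_i\otimes\beta_{ai}\ \in\ \VV_N\otimes\cS(M,N).$$
Let $\bar\phi_a$ be the top vectors of $\bar\VV_M$, for the first factor $V^\psi(\gl_M)$ of $\cA_\lambda(0)$.

\begin{lemma}\label{lem:transport}
The map $\Theta\otimes1$ identifies the kernel of the screening operator of $S_0=\sum_a\sigma_a\otimes\bar\phi_a$ on $\cB(\psi,N)\otimes\cA_\lambda(0)$ with the kernel of the screening operator of $\sum_a\phi_a\otimes\bar\phi_a$ on $\cU_{(1^M)}(\psi,N+\ep)\otimes\cA_\lambda(0)$.
\end{lemma}

\begin{proof}
Fix $w\geq2$. By (A) we may work at a general point, with $N$ and $N'$ large integers. By \eqref{screen}, it suffices to show that in weights bounded in terms of $w$, the vectors $\partial^k(v_{(n)}\sigma_a)$ satisfy the same linear relations as the vectors $\partial^k(\Theta(v)_{(n)}\phi_a)$.

The first vectors are $\gl_N[t]$-invariant, and the second are $\gl_{N'}[t]$-invariant. On such vectors $\partial$ is the zero mode of the coset conformal vector. By Lemma \ref{lem:conf}, $\Theta$ matches these zero modes. So it is enough to compare the module structures.

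Let $F\subset\VV_N$ be the top space, with $t\gl_N[t]$ acting by zero. Repeat the proof of Proposition \ref{prop:D} with $V^\psi(\gl_N)$ replaced by $\VV_N$. The two inclusions into the resulting complex induce an isomorphism of $H^0(\cK)$-modules
$$\big(\VV_N\otimes\cS(M,N)\big)^{\gl_N[t]}\ \cong\ \big(F\otimes\cS(M,N)\otimes V^{M-\psi}(\gl_N)\big)^{\gl_N[t]}.$$
The vector $\sigma_a$ belongs to both subspaces of the complex, so it corresponds to itself.

The right side maps to $F\otimes Z$ by \eqref{two}, injectively in bounded weight. There is also a homomorphism of $V^\psi(\gl_h)$-modules
$$\VV_h\to F\otimes Z,\qquad\phi_x\mapsto\sum_i\chi_i\otimes\beta_{xi},$$
because these vectors span a copy of $\CC^h$ killed by $t\gl_h[t]$. It is injective in bounded weight as well. This follows from the second fundamental theorem applied to symbols, with $\chi$ as one more vector. These maps send $\sigma_a$ and $\phi_a$ to the same element of $F\otimes Z$. Moreover $v$ and $\Theta(v)$ act there by the same element of $Z$. The lemma follows.
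\end{proof}

\section{The relationship between $\cU_\lambda$ and $\cU_{\lambda+1}$}

Write $J_{ab}$ for the generators of $V^\psi(\gl_M)$. The parabolic Wakimoto realization \cite[Section 6.3]{F} is the homomorphism
$$\rho:V^\psi(\gl_{M+N})\to V^\psi(\gl_N)\otimes\cS(M,N)\otimes V^\psi(\gl_M)$$
given by the following formulas, in which repeated indices are summed and the $\beta\gamma$ fields are normally ordered:
\begin{equation}\label{wak}
\begin{split}
&E_{ai}\mapsto\beta_{ai},\qquad E_{ab}\mapsto J_{ab}-\beta_{ai}\gamma_{ib},\qquad E_{ij}\mapsto A_{ij}+\gamma_{ia}\beta_{aj},\\
&E_{ia}\mapsto\gamma_{ib}J_{ba}-A_{ij}\gamma_{ja}-\gamma_{ib}\beta_{bj}\gamma_{ja}+(\psi-M-N)\,\partial\gamma_{ia}.
\end{split}
\end{equation}
Applying it to the first factor of $\cA_\lambda(N)$, we obtain a homomorphism
$$\rho:\cA_\lambda^\st\to(V^\psi(\gl_N)\otimes\cS(M,N))^\st\otimes\cA_\lambda(0).$$

\begin{lemma}\label{lem:wak}
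This map is split injective over $R$. It sends $\cU_\lambda$ into $\cB(\psi,N)\otimes\cA_\lambda(0)$, and the image is killed by $Q_{S_0}$ and by the screening operators $Q_s$ of $\cA_\lambda(0)$.
\end{lemma}

\begin{proof}
Give $\gamma$ degree $0$ and the other generators degree $1$. The associated graded map is induced on arc spaces by
$$(J,\beta,A,\gamma)\mapsto\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}\begin{pmatrix}J&\beta\\0&A\end{pmatrix}\begin{pmatrix}1&0\\-\gamma&1\end{pmatrix}.$$
This morphism is \'etale where $J$ and $A$ have no common eigenvalue, so it is dominant on all jet spaces. The substitution creates no closed loops, and (B) gives the first assertion. The formula for $E_{ij}$ gives the second.

We check the remaining assertions for integer $N$. The nonnegative modes of the images of $E_{ai}$, $E_{ab}$ and $E_{ij}$ kill $S_0$. Put $u_{ia}=\chi_i\otimes\bar\phi_a$, so that $S_0=(E_{bj})_{(-1)}u_{jb}$. The commutation relations give
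$$(E_{ia})_{(1)}S_0=\big(N+M+(\psi-M-N)\big)u_{ia}=\psi\,u_{ia}.$$
Since $(E_{ia})_{(0)}u_{jb}=-\gamma_{ib}u_{ja}-\gamma_{ja}u_{ib}$, they also give
\begin{align*}
(E_{ia})_{(0)}S_0&=(E_{ij})_{(-1)}u_{ja}-(E_{ba})_{(-1)}u_{ib}-\beta_{bj}(\gamma_{ib}u_{ja}+\gamma_{ja}u_{ib})\\
&=(A_{ij})_{(-1)}u_{ja}-(J_{ba})_{(-1)}u_{ib}\ =\ \psi\,\partial u_{ia},
\end{align*}
by \eqref{KZ}. The higher modes kill $S_0$. Hence $Q_{S_0}$ kills the images of all generators, and so it kills the image of $\rho$.

The operators $Q_s$ with $s\geq2$ do not involve the first factor. For $Q_1$, observe that by \eqref{wak} the assignment
$$\phi_a\mapsto\phi_a,\qquad\phi_i\mapsto\gamma_{ib}\phi_b$$
is $\gl_{M+N}$-equivariant. The vectors on the right have minimal weight, so they are killed by positive modes. We obtain a module homomorphism $\VV_{M+N}\to V^\psi(\gl_N)\otimes\cS(M,N)\otimes\VV_M$. It sends $\psi\,\partial\phi_a$ to
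$$(J_{ab}-\beta_{ai}\gamma_{ib})_{(-1)}\phi_b+\beta_{ai}\gamma_{ib}\phi_b=\psi\,\partial\phi_a.$$
The $\phi_a$ generate $\VV_{M+N}$, so this homomorphism commutes with $\partial$. It preserves $S_1$, and therefore intertwines the two operators $Q_1$.
\end{proof}

\begin{thm}\label{thm:shift}
$\cU_\lambda(\psi,N)\cong\cU_{\lambda+1}(\psi,N+\ep)$ as graded vertex algebras over $R$.
\end{thm}

\begin{proof}
We have $\cA_{\lambda+1}(N')=V^\psi(\gl_{M+N'})\otimes\cA_\lambda(0)$. Its screening vectors are $\sum_{a\leq M}\phi_a\otimes\bar\phi_a$ and those of $\cA_\lambda(0)$. So $\cU_{\lambda+1}(\psi,N+\ep)$ is the joint kernel of their screening operators on $\cU_{(1^M)}(\psi,N+\ep)\otimes\cA_\lambda(0)$.

By Lemmas \ref{lem:wak} and \ref{lem:transport}, the homomorphism $(\Theta\otimes1)\circ\rho$ embeds $\cU_\lambda(\psi,N)$ in this kernel as a direct summand. The list \eqref{type} is the same for $\lambda$ and $\lambda+1$. By Proposition \ref{prop:limit}(1) the two algebras have the same rank in each weight, so the embedding is onto.
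\end{proof}

Let $R^\circ$ be the ring of rational functions of $N$ over $\FF$ which are regular at all the points $N=z-n\ep$, for $z\in\CC$ and integers $n\geq0$. It is a localization of $R$, and these points are its maximal ideals.

\begin{thm}\label{thm:main}
The algebra $\cU_\lambda\otimes_RR^\circ$ is freely generated by fields \eqref{type}. For all integers $m,n\geq0$, there is a surjective homomorphism
$$\cU_\lambda/(N-m+n\ep)\longrightarrow\cC^\psi_{\lambda+n}(m).$$
In particular, every $\cW^\psi(\lambda+n)$ is a one-parameter quotient of $\cU_\lambda$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:shift}, $\cU_\lambda(\psi,N)\cong\cU_{\lambda+n}(\psi,N+n\ep)$. The surjections now come from Proposition \ref{prop:limit}(3).

Consider one weight and charge component of $\cU_+/(\partial\cU_++{:}\cU_+\cU_+{:})$, where $\cU=\cU_\lambda\otimes_RR^\circ$. Let $p$ be the number of generators \eqref{type} of that weight and charge. By Proposition \ref{prop:limit}(2) for the partitions $\lambda+n$, this finitely generated module needs at most $p$ generators at each maximal ideal. Since $R^\circ$ is a principal ideal domain, it is generated by $p$ elements. Lifting them gives strong generators of type \eqref{type}. By Proposition \ref{prop:limit}(1), the number of ordered monomials in each weight equals the rank, so they form a basis.
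\end{proof}

We record how to pass from $\gl$ to $\gsl$. The fields
$$H_a=\sum_{s:\,q_s\geq a}E^{(s)}_{aa}-\frac1\ep\sum_iE_{ii},\qquad1\leq a\leq M,$$
lie in $\cU_\lambda$, and their zero modes measure the charge. They span the charge zero part $\cU_\lambda[1]^0$ of the weight one space, which has rank $M$. A weight one field whose zero mode vanishes is therefore a multiple of $I=\sum_aH_a$. We compute
\begin{equation}\label{level}
I_{(1)}I=\psi\big(|\lambda|-MN/\ep\big),
\end{equation}
which is a unit of $R^\circ$. So over $R^\circ$, the algebra $\cU_\lambda$ is the tensor product of the Heisenberg algebra of $I$ with its commutant $\cU'_\lambda$. In $\cW^\psi(\lambda+n)$ the field $I$ becomes a nonzero multiple of the trace current. Hence $\cU'_\lambda$ has the corresponding $\cW$-algebras of $\gsl_{|\lambda|+nM}$ as quotients.

Our weights come from the column grading. For the Dynkin grading, $W^r_{ab}$ has weight $r+\frac12(\lambda_a-\lambda_b)$.

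\section{Commuting copies of $\cW_\infty$}

We first show that $\cU_\lambda$ is determined by its quotients. Let $\Omega$ be an algebraic closure of $\CC(\psi,N)$. The \emph{$w$-truncation} of a graded vertex algebra is the sum of its spaces of weight at most $w$, together with the products which stay in this range.

\begin{prop}\label{prop:unique}
Let $\cV$ be a graded vertex algebra over $\CC(\psi,N)$ with finite-dimensional weight spaces. Suppose that for each $w$, its $w$-truncation specializes at $N=-n\ep$ to that of $\cW^\psi(\lambda+n)$ for infinitely many $n$, up to isomorphism over an algebraic closure of $\FF$. Then $\cV\cong\cU_\lambda$ over $\Omega$.
\end{prop}

\begin{proof}
For $n\geq w$, the surjection $\cU_\lambda/(N+n\ep)\to\cW^\psi(\lambda+n)$ is bijective in weights at most $w$, by comparison of characters. The isomorphisms between the $w$-truncations of $\cV$ and $\cU_\lambda$ form a scheme $X_w$ of finite type over a dense open subset of $\mathrm{Spec}\,R$. Its image is infinite and constructible, so $X_w(\Omega)$ is nonempty.

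Each $X_w(\Omega)$ is a torsor under the algebraic group of automorphisms of the truncation. For $w'\geq w$, the images of $X_{w'}(\Omega)$ in $X_w(\Omega)$ are therefore closed. They decrease with $w'$, so they stabilize. Hence the inverse limit of the $X_w(\Omega)$ is nonempty.
\end{proof}

The parameters at which $\cW_\infty$ truncates to the principal $\cW$-algebra of $\gsl_n$ are rational functions of $\psi$ and $n$, and the quotient map is bijective in weights at most $n$ \cite{L}. So over $\Omega$, each one-row algebra $\cU_{(p)}$ is $\cH\otimes\cW_\infty$. The following theorem thus completes the proof of the conjecture.

\begin{thm}\label{thm:ext}
Put $n_a=\lambda_{a+1}+\dots+\lambda_M$. There is an injective homomorphism of graded vertex algebras over $R$,
\begin{equation}\label{tensor}
\bigotimes_{a=1}^M\cU_{(\lambda_a)}(\psi-a+1,\,N+n_a)\longrightarrow\cU_\lambda(\psi,N).
\end{equation}
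Over $R^\circ$, its image contains a conformal vector of $\cU_\lambda$.
\end{thm}

\begin{proof}
We begin with an explicit conformal vector. Let $L$ be the sum of the Sugawara vectors of the factors of $\cA_\lambda(N)$ and of a term $\sum_sc_s\,\partial\,\mathrm{tr}E^{(s)}$. Take $c_1=0$, and choose $c_2,\dots,c_l\in R$ successively so that $L_{(1)}S_s=S_s$. Then $Q_sL=\partial S_s-\partial S_s=0$, and the $E_{ij}$ are primary of weight one for $L$. Subtracting the Sugawara vector of $V^\ep(\gl_N)$ gives a conformal vector $\omega_\lambda\in\cU_\lambda$.

We prove by induction on $M$ that there is an embedding \eqref{tensor} whose image $\cT_\lambda$ has charge zero and satisfies
\begin{equation}\label{ind}
\omega_\lambda\in\cT_\lambda+\partial\,\cU_\lambda[1]^0.
\end{equation}
For $M=1$ we take the identity. For $M>1$, replace $(\lambda,N)$ by $(\lambda+1,N+\ep)$. The $a$th factor becomes
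$$\cU_{(\lambda_a+1)}\big(\psi-a+1,\,N+n_a+(\psi-a)\big),$$
which is isomorphic to the original factor by Theorem \ref{thm:shift} for one row. By Theorem \ref{thm:shift} for $\lambda$ and Lemma \ref{lem:conf}, the assertions for $\lambda$ and $\lambda+1$ are therefore equivalent. So we may assume that $\lambda_M=1$.

Let $\mu=(\lambda_1,\dots,\lambda_{M-1})$. Then $\lambda\cup1^N=\mu\cup1^{N+1}$, and $\cA_\lambda(N)=\cA_\mu(N+1)$ with the same screening operators. The $\cW$-algebra contains $V^{\ep+1}(\gl_{N+1})$. The commutant of this subalgebra, and the commutant of $\gl_N$ inside it, both commute with $\gl_N$ and with each other. Splitting each gauge index of $GL_{N+1}$ into the row index $M$ and a gauge index of $GL_N$, we obtain a homomorphism over $R$,
$$\cU_\mu(\psi,N+1)\otimes\cU_{(1)}(\psi-M+1,N)\longrightarrow\cU_\lambda(\psi,N).$$
It is injective, because for integer $N$ and generic $\psi$ the $\cW$-algebra is a direct sum of Weyl modules over $V^{\ep+1}(\gl_{N+1})$. By construction it sends $\omega_\mu+\omega_{(1)}$ to $\omega_\lambda$. Applying the inductive hypothesis to $\mu$ gives \eqref{tensor} and \eqref{ind}.

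Finally, the Heisenberg fields of the $M$ factors are orthogonal. By \eqref{level}, their levels are
$$(\psi-a+1)\Big(\lambda_a-\frac{N+n_a}{\psi-a}\Big),$$
which are units of $R^\circ$. So over $R^\circ$ they span a direct summand of rank $M$ of $\cU_\lambda[1]^0$, which must be all of it. Now \eqref{ind} shows that $\omega_\lambda\in\cT_\lambda\otimes_RR^\circ$.
\end{proof}

Removing the field $I$, we see that $\cU'_\lambda$ is a conformal extension of a rank $M-1$ Heisenberg algebra tensored with $M$ copies of $\cW_\infty$.

At $N=0$, the theorem shows that $\cW^\psi(\lambda)$ is a conformal extension of a homomorphic image of the tensor product in \eqref{tensor}. The $a$th factor then has the hook-type coset $\cC^{\psi-a+1}_{(\lambda_a)}(n_a)$ as a quotient. These cosets are the building blocks predicted in \cite{PR}\cite{CFLN}. We do not prove that the image of each factor is exactly this quotient.

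\section{The rectangular case}

Let $\lambda=(1^M)$. Then $\cU_\lambda$ has $M^2$ generators in each positive weight, and contains affine $\gsl_M$ at the unshifted level $k=\psi-M-N$. We use $\psi$ and $k$ as parameters.

The matrix-extended $\cW_{1+\infty}$ algebra of \cite{GRZ} has structure constants which are polynomial in $\psi$ and $n$. For each integer $n\geq1$, it agrees with $\cW^\psi(n^M)$ in weights at most $n$. By Proposition \ref{prop:unique}, it is isomorphic to $\cU_{(1^M)}$ over $\Omega$.

\begin{cor}\label{cor:rect}
The algebra $\cU_{(1^M)}$ is invariant under $(\psi,k)\mapsto(M-\psi,k)$. For $n\geq1$ and $m\geq0$, it has the following one-parameter quotients:
\begin{enumerate}
\item $\cW^\psi(n^M)$, along $k=n(\psi-M)$;
\item $\cW^{M-\psi}(n^M)$, along $k=-n\psi$;
\item the Grassmannian coset $\Com\big(V^{\psi-M}(\gl_m),V^\psi(\gl_{M+m})\big)$, along $k=\psi-M-m$.
\end{enumerate}
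\end{cor}

\begin{proof}
By Proposition \ref{prop:LR} the algebra is $\cB(M-\psi,-k)$, so the symmetry is Proposition \ref{prop:D}. Statements (1) and (3) are cases of Theorem \ref{thm:main}, and (2) follows from (1) by the symmetry.
\end{proof}

The line in (3) meets those in (1) and (2) where $n=k/(k+m)$ and $n=-k/(k+m+M)$, respectively. These are the two identifications of parameters which Creutzig and Hikida found from operator products in low weight \cite{CH}.

\end{document}
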